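\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Band}{\mathcal{B}}
\newcommand{\ccube}{c^{\mathrm{cube}}}
\newcommand{\crect}{c^{\mathrm{rect}}}
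\newcommand{\cfree}{c^{\mathrm{free}}}
\newcommand{\chook}{c^{\mathrm{hook}}}
\newcommand{\cbetti}{c^{\mathrm{Betti}}}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\title{Unbalanced matrix factorizations and stability constants of multiparameter barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For rectangle-decomposable persistence modules in $n$ parameters, Bjerkevik proved that the bottleneck distance is at most $2n-1$ times the interleaving distance, and asked whether this can be improved for $n\ge 3$. We show that, over every field, no constant smaller than $n$ is possible, and that for direct sums of cubes the optimal constant is exactly $n$. We also find the exact size of the rectangles that can disappear under an $\eps$-interleaving. There is always a matching that covers the rectangles of width greater than $2n\eps$, and for cubes of any smaller side this can fail. The examples come from matrix factorizations whose two terms have different ranks. We construct these with infinite banded matrices and prove a convexity property for the set of monomials that admit one. Consequently, the stability constants of free modules, of hook-decomposable modules and of multigraded Betti numbers are determined up to a factor of about $2$. For Betti numbers we lower the known constant $n^2-1$ to $n+1$. The exact constant for general rectangles, which lies between $n$ and $2n-1$, remains open.
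\end{abstract}

\tableofcontents

\section{Introduction}

The use of barcodes in Topological Data Analysis rests on the algebraic stability theorem: an $\eps$-interleaving between one-parameter persistence modules yields an $\eps$-matching between their barcodes \cite{CEH07,CCG09,BL15}. In particular, a perturbation of size $\eps$ cannot erase a bar longer than $2\eps$. With $n$ parameters, modules do not decompose into intervals in general. Several useful invariants are nevertheless built from free modules, rectangles or hooks, and for these classes the bottleneck distance $d_B$ is bounded by a multiple of the interleaving distance $d_I$ \cite{Bje21,BOOS24,OS24}; see \cite{BL23} for a survey. The multiples in all of these theorems grow with $n$. The aim of this article is to show that this growth is unavoidable, whatever the field of coefficients, and to measure it.

\paragraph{Stability constants.}
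Write $\crect_n$, $\ccube_n$, $\cfree_n$ and $\chook_n$ for the optimal constants in the inequality $d_B\le c\, d_I$ for finite direct sums of rectangles, cubes, free modules and hooks in $n$ parameters (Section \ref{subsec:distances}). Bjerkevik \cite{Bje21} proved that $\crect_n\le 2n-1$, and that $\cfree_n\le n-1$ for $n\ge2$. He gave an example showing $\crect_2=3$, and left open whether his bound can be improved for $n\ge3$. That example also led to the proof that the interleaving distance is NP-hard to compute \cite{BBK20}. The bound $\chook_n\le 2n-1$ is proved in \cite{BOOS24}. More recently, Ali and Needham \cite{AN26} obtained a bound independent of $n$ when the two modules are joined by a suitable path of rectangle-decomposable modules. We know of no published lower bound larger than $3$ for any of the four constants.

We prove that, over every field and for every $n\ge1$,
\[
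\ccube_n=n,\qquad n\le \crect_n=\cfree_{2n}\le \chook_n
\]
(Theorem \ref{thm:cubes}, Theorem \ref{thm:free} and Corollary \ref{coro:hooks}). Cubes are the balls of the sup norm, and the first equality extends the case of bounded bars, $n=1$, to any number of parameters.

A matching has two costs: the distance between matched rectangles and the width of the unmatched ones. We determine the second cost exactly, for arbitrary bounded rectangles. Bjerkevik's theorem allows unmatched rectangles of width up to $(4n-2)\eps$. We lower this to $2n\eps$ (Theorem \ref{thm:upper}) and show that $2n\eps$ is optimal (Theorem \ref{thm:lower}). We do not determine the first cost. Thus Bjerkevik's constant can be improved by a factor of at most $2-1/n$, but we do not decide whether $\crect_n<2n-1$.

\paragraph{Unbalanced matrix factorizations.}
An $\eps$-interleaving between sums of cubes of side $s$ is a graded matrix factorization, in the sense of \cite{Eis80}, of the monomial $f=(x_1\cdots x_n)^{2\eps}$ over the ring
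\[
K[x_1,\dots,x_n]/(x_1^s,\dots,x_n^s),
\]
where fractional exponents are allowed. It consists of two matrices $A,B$ with $AB=fI$ and $BA=fI$. If these matrices are not square, then some cube is left out of every matching. In characteristic zero, taking traces shows that they are always square unless $f=0$.

We avoid this obstruction by allowing banded matrices with rows and columns indexed by copies of $\Z^d$. Our main algebraic result (Theorem \ref{thm:monomials}) says that $f$ then has an unbalanced factorization as soon as $2\eps>s/n$. This is the point at which the exponent of $f$ enters the Newton polyhedron of the ideal $(x_1^s,\dots,x_n^s)$. The reason is a convexity property: if $f^2$ and $g^2$ have factorizations of index one and $\tau$ is nilpotent, then so does $\tau fg$ (Proposition \ref{prop:midpoint}). To return to finite barcodes, we let the cubes shrink slowly towards the boundary of a large box in the index set, and we use that this boundary is negligible.

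\paragraph{Stable ranks and Betti numbers.}
The same examples limit the stability of two invariants that are defined for all finitely presented modules. The stable rank \cite{SCL17} is the least number of generators of a module within a given distance. For sums of rectangles we bound it by counting wide summands, with optimal thresholds (Proposition \ref{prop:stablerank}). Oudot and Scoccola \cite{OS24} showed that multigraded Betti numbers are stable with constant $n^2-1$, for $n\ge2$, in a signed version of the bottleneck distance. We show that the optimal constant lies between $\lfloor n/2\rfloor$ and $n+1$ (Theorem \ref{thm:betti}).

\paragraph{Outline of the paper.}
Section \ref{sec:prelim} fixes notation and describes interleavings by matrices. In Section \ref{sec:mf} we construct unbalanced factorizations. In Section \ref{sec:constants} we turn them into interleavings and estimate the stability constants. Section \ref{sec:invariants} treats stable ranks and Betti numbers.

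\section{Preliminaries}
\label{sec:prelim}

\subsection{Persistence modules, rectangles and free modules}
\label{subsec:modules}

Fix an arbitrary field $K$. We order $\R^n$ coordinatewise, write $a<b$ if $a_i<b_i$ for every $i$, and set $\one=(1,\dots,1)$. For a vector $u$, we write $\sigma(u)$ for the sum of its coordinates. A \textbf{persistence module} is a functor $M$ from $\R^n$ to finite-dimensional $K$-vector spaces. Its \textbf{shift} $M[\eps]$ is given by $M[\eps]_x=M_{x+\eps\one}$.

Let $z=(a,b)\in\R^{2n}$ with $a<b$. The \textbf{rectangle} $K(z)$ is the module equal to $K$ on $\{x\mid a\le x<b\}$ and to $0$ elsewhere, with identity maps inside its support. It is a \textbf{cube of side $s$} if $b=a+s\one$. For any $z=(a,b)$ with $a\le b$ we set
\[
\width(z)\coloneqq\min_i\,(b_i-a_i).
\]
Let $z=(a,b)$ and $z'=(a',b')$. A nonzero morphism $K(z)\to K(z')$ can exist only if $z'\le z$. If $z'\le z$, every morphism is a multiple of the \textbf{canonical} one, which is the identity on the intersection of the supports. A composite of canonical morphisms is canonical. The canonical morphism is zero if and only if $b'_i\le a_i$ for some $i$.

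For $z\in\R^n$, let $P(z)$ be the module equal to $K$ on $\{x\mid x\ge z\}$ and to $0$ elsewhere, again with identity maps. A \textbf{free module} is a direct sum of such modules. The space of morphisms $P(z)\to P(z')$ is $K$ if $z'\le z$, and is $0$ otherwise.

\begin{convention}
All direct sums are finite, and all rectangles are bounded and half-open as above. Our lower bounds therefore also apply to the larger classes considered in \cite{Bje21,BOOS24}.
\end{convention}

\subsection{Interleavings, matchings and stability constants}
\label{subsec:distances}

Two modules $M,N$ are \textbf{$\eps$-interleaved} if there are morphisms $M\to N[\eps]$ and $N\to M[\eps]$ whose two composites are the transition morphisms $M\to M[2\eps]$ and $N\to N[2\eps]$. The infimum of such $\eps$ is the interleaving distance $d_I(M,N)$ \cite{Les15}.

Suppose that $M$ and $N$ are direct sums of interval modules. An \textbf{$\eta$-matching} is a partial bijection between their summands such that matched summands are $\eta$-interleaved with each other and unmatched summands are $\eta$-interleaved with $0$. The infimum of such $\eta$ is the bottleneck distance $d_B(M,N)$.

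The \textbf{stability constant} of a class of such modules is the least $c$ for which $d_B(M,N)\le c\,\eps$ whenever $\eps>0$ and $M,N$ are $\eps$-interleaved modules in the class. This defines $\crect_n$, $\ccube_n$ and $\cfree_n$. The cubes in a direct sum need not have the same side.

\subsection{Interleavings as matrices}
\label{subsec:matrices}

A \textbf{graded set} is a set $E=E_0\sqcup E_1$, whose elements are called even and odd respectively. An $E\times E$ matrix $D$ is \textbf{odd} if $D_{e'e}=0$ whenever $e,e'$ have the same parity. It is \textbf{even} if $D_{e'e}=0$ whenever they have different parities. The column index $e$ is always the source.

\begin{lem}
\label{lem:matrix}
Let $E$ be a finite graded set, and let $z_e=(a_e,b_e)$ with $a_e<b_e$ for each $e\in E$. The modules $\bigoplus_{e\in E_0}K(z_e)$ and $\bigoplus_{e\in E_1}K(z_e)$ are $\eps$-interleaved if and only if there is an odd matrix $D$ over $K$ such that, for all $e,e'\in E$,
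\begin{align}
D_{e'e}\ne0&\ \Longrightarrow\ z_{e'}\le z_e+\eps\one, \label{eq:I1}\\
(D^2-I)_{e'e}\ne0&\ \Longrightarrow\ b_{e',i}\le a_{e,i}+2\eps\ \text{ for some } i. \label{eq:I2}
\end{align}
For arbitrary points $z_e$, the free modules $\bigoplus_{e\in E_0}P(z_e)$ and $\bigoplus_{e\in E_1}P(z_e)$ are $\eps$-interleaved if and only if there is an odd matrix $D$ satisfying \eqref{eq:I1} and $D^2=I$.
\end{lem}
\begin{proof}
We have $K(z)[\eps]=K(z-\eps\one)$. By Section \ref{subsec:modules}, a pair of morphisms as in the definition of an interleaving is given by an odd matrix satisfying \eqref{eq:I1}, whose entries are the coefficients of the canonical morphisms. The composites are given by $D^2$, and the transition morphisms by $I$. By \eqref{eq:I1},
\begin{equation}
\label{eq:I3}
(D^2-I)_{e'e}\ne0\ \Longrightarrow\ z_{e'}\le z_e+2\eps\one .
\end{equation}
The composites equal the transition morphisms exactly when the canonical morphism $K(z_e)\to K(z_{e'}-2\eps\one)$ vanishes for every such pair. This is \eqref{eq:I2}. For free modules the canonical morphisms never vanish.
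\end{proof}

We record the cases with one or two summands. A rectangle is $\eta$-interleaved with $0$ if and only if its width is at most $2\eta$. If $\|z-z'\|_\infty\le\eta$, then $K(z)$ and $K(z')$ are $\eta$-interleaved, and the converse holds when the widths exceed $2\eta$. An $\eta$-matching between free modules is a bijection that moves each generator by at most $\eta$ in the sup norm.

\subsection{Matchings from triangular matrices}
\label{subsec:hall}

Our upper bounds use Bjerkevik's method \cite{Bje21}. We state it in a form that retains the matrix entry behind each matched pair.

\begin{lem}
\label{lem:hall}
Let $D$ be an odd matrix on a finite graded set $E$, let $\alpha\colon E\to\R$ be a function, and let $W\subseteq E$. Suppose that $(D^2-I)_{e'e}=0$ for all $e,e'\in W$ with $\alpha(e')\ge\alpha(e)$. Then there is a partial bijection between $E_0$ and $E_1$ that covers $W$, and in which every pair can be ordered as $(e,e')$ with
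\begin{equation}
\label{eq:adjacent}
D_{e'e}\ne0\quad\text{and}\quad\alpha(e')\ge\alpha(e).
\end{equation}
\end{lem}
\begin{proof}
Call two elements adjacent if they satisfy \eqref{eq:adjacent} in some order. Let $S\subseteq W\cap E_0$, and let $T\subseteq E_1$ be the set of its neighbors. Consider the product of submatrices $G=D_{ST}D_{TS}$.

Let $e,e'\in S$ with $\alpha(e')\ge\alpha(e)$, and suppose that $D_{e't}D_{te}\ne0$. If $\alpha(t)\ge\alpha(e)$, then $t$ is adjacent to $e$, and otherwise it is adjacent to $e'$. So $t\in T$, and $G_{e'e}=(D^2)_{e'e}=I_{e'e}$. Hence $G$ is unitriangular when $S$ is ordered by $\alpha$, and $|T|\ge|S|$.

By Hall's theorem, some matching covers $W\cap E_0$. By symmetry, some matching covers $W\cap E_1$. The Mendelsohn--Dulmage theorem \cite{MD58} states that a bipartite graph with these two properties has a single matching that covers both sets.
\end{proof}

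\section{Matrix factorizations with unequal ranks}
\label{sec:mf}

This section is purely algebraic. We introduce factorizations by banded matrices (Definition \ref{def:fact}), solve one equation on an infinite strip (Lemma \ref{lem:strip}), and use the solution to show that a set of exponents has convex closure (Theorem \ref{thm:monomials}).

\subsection{Banded factorizations}

A \textbf{lattice set} is a graded set $\Omega=Q\times\Z^d$, where $d\ge0$ and $Q=Q_0\sqcup Q_1$ is a finite graded set that determines the parity. Its \textbf{index} is $|Q_0|-|Q_1|$. An $\Omega\times\Omega$ matrix over $K$ is \textbf{banded} if there is a number $\beta$, called a bandwidth, such that the entry at $((q',\xi'),(q,\xi))$ vanishes whenever $\|\xi-\xi'\|_\infty>\beta$. The entries are not required to be periodic. Banded matrices form a $K$-algebra $\Band(\Omega)$.

A product $\Omega\times\Omega'$ of lattice sets is a lattice set, in which parities are added. Its index is the product of the indices. The Kronecker product $X\otimes Y$ of banded matrices is banded, and $(X\otimes Y)(X'\otimes Y')=XX'\otimes YY'$.

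\begin{defn}
\label{def:fact}
Let $\Lambda$ be a commutative $K$-algebra. A \textbf{factorization} of $f\in\Lambda$ consists of a lattice set $\Omega$ and an odd element $D\in\Lambda\otimes_K\Band(\Omega)$ with $D^2=fI$. Its index is the index of $\Omega$. We denote by $\U(\Lambda)$ the set of elements of $\Lambda$ that have a factorization of index $1$.
\end{defn}

We write an odd matrix as $D=D^++D^-$, where $D^+$ maps even basis vectors to odd ones and $D^-$ does the opposite. Then $(D^\pm)^2=0$ and $D^2=D^+D^-+D^-D^+$.

\begin{lem}
\label{lem:multiples}
The set $\U(\Lambda)$ contains $0$ and is closed under multiplication by elements of $\Lambda$.
\end{lem}
\begin{proof}
The zero matrix on a single even point is a factorization of $0$. If $D$ is a factorization of $f$, then $\lambda D^++D^-$ is a factorization of $\lambda f$.
\end{proof}

The next lemma removes an error term from $D^2$. It is a variant of the tensor product of matrix factorizations \cite{Kno87,Yos98}.

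\begin{lem}
\label{lem:absorb}
Let $D,H\in\Lambda\otimes_K\Band(\Omega)$ commute, with $D$ odd and $H$ even. Let $(\Omega',C)$ be a factorization of $g$, and let $J$ be the diagonal matrix on $\Omega'$ with entries $1$ at even points and $-1$ at odd points. Then
\[
D'\coloneqq D\otimes J+I\otimes C^+-H\otimes C^-
\]
is odd and satisfies $(D')^2=(D^2-gH)\otimes I$. If $X$ commutes with $D$ and $H$, then $X\otimes I$ commutes with $D'$.
\end{lem}
\begin{proof}
The matrix $J$ anticommutes with $C^+$ and $C^-$, and $D$ commutes with $H$. So $D\otimes J$ anticommutes with the other two terms, and
\[
(D')^2=D^2\otimes I-H\otimes(C^+C^-+C^-C^+)=(D^2-gH)\otimes I .
\]
The other claims are immediate.
\end{proof}

\subsection{An anticommutation relation on a strip}

\begin{lem}
\label{lem:strip}
For every $m\ge1$ there are a lattice set $V$ of index $1$ and odd elements $D_1,D_2\in K[\tau]\otimes_K\Band(V)$ such that
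\begin{equation}
\label{eq:clifford}
D_1D_2+D_2D_1\equiv\tau I\pmod{\tau^{m+1}} .
\end{equation}
\end{lem}
\begin{proof}
Let $V=\{(i,j)\in\Z^2\mid 0\le i+j\le2m\}$, where $(i,j)$ has the parity of $i+j$. The map $(i,j)\mapsto(i+j,i)$ identifies $V$ with $\{0,\dots,2m\}\times\Z$, which has index $(m+1)-m=1$. Denote the basis vector at $v$ by $\langle v\rangle$, and set $\langle v\rangle=0$ for $v\notin V$. A matrix has \emph{degree} $w\in\Z^2$ if it sends each $\langle v\rangle$ to a multiple of $\langle v+w\rangle$. Such a matrix is banded. We abbreviate $XY+YX$ to $\{X,Y\}$.

Define matrices of degrees $(1,0)$ and $(0,1)$ by
\[
Y_1\langle i,j\rangle=\langle i+1,j\rangle,\qquad Y_2\langle i,j\rangle=(-1)^i\langle i,j+1\rangle\qquad\text{for }(i,j)\in V.
\]
If $v$ and $v+(1,1)$ lie in $V$, then so do $v+(1,0)$ and $v+(0,1)$. It follows that $\{Y_1,Y_2\}=0$.

\emph{Claim.} Let $0\le k<m$. Every matrix $R$ of degree $-(k,k)$ can be written as
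\begin{equation}
\label{eq:linearized}
R=\{Y_1,X_2\}+\{X_1,Y_2\},
\end{equation}
where $X_1$ has degree $-(k,k+1)$ and $X_2$ has degree $-(k+1,k)$.

To prove the claim, consider the grid graph on $V_k=\{(i,j)\mid 2k\le i+j\le2m\}$. Since $k<m$, this graph is infinite and connected. A matrix of degree $-(k,k)$ is the same thing as a function $V_k\to K$, which gives the coefficient of $\langle v-(k,k)\rangle$ in the image of $\langle v\rangle$.

For an edge from $v$ to $v'=v+(1,0)$, let $X$ send $\langle v'\rangle$ to $\langle v-(k,k)\rangle$ and all other basis vectors to $0$. Then $X$ has degree $-(k+1,k)$. The function corresponding to $\{Y_1,X\}$ equals $1$ at $v$ and $v'$, and vanishes elsewhere. For an edge from $v$ to $v'=v+(0,1)$, the same definition gives a matrix $X$ of degree $-(k,k+1)$. The function corresponding to $\{X,Y_2\}$ equals $\pm1$ at $v$ and $v'$, and vanishes elsewhere. We look for $X_1,X_2$ as linear combinations of these matrices. Infinite combinations make sense, because different edges use different matrix entries.

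Equation \eqref{eq:linearized} is now a linear system with one unknown for each edge. At each vertex it prescribes a signed sum of the unknowns on the incident edges. These linear forms are linearly independent. Indeed, any finite nonempty set of vertices has an edge leaving it, and the unknown on that edge occurs in exactly one of the forms of the set. An assignment of values to the unknowns is a linear functional on the space of finitely supported linear forms, and a functional can be prescribed arbitrarily on an independent family. So the system has a solution, which proves the claim.

We now construct $D_r=\sum_{k=0}^m\tau^kD_{r,k}$ for $r=1,2$. We take $D_{r,0}=Y_r$, and we require $D_{1,k}$ to have degree $(1-k,-k)$ and $D_{2,k}$ to have degree $(-k,1-k)$. All these matrices are odd. For $0\le k<m$, the coefficient of $\tau^{k+1}$ in $\{D_1,D_2\}$ is
\[
\{Y_1,D_{2,k+1}\}+\{D_{1,k+1},Y_2\}+\sum_{l=1}^{k}\{D_{1,l},D_{2,k+1-l}\}.
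\]
The last sum has degree $-(k,k)$ and involves only earlier terms. By the claim, we can choose $D_{1,k+1}$ and $D_{2,k+1}$ so that the whole coefficient is $I$ for $k=0$ and is $0$ for $k>0$. Induction on $k$ gives \eqref{eq:clifford}.
\end{proof}

\begin{ex}
\label{ex:strip}
For $m=1$, write $p_i=\langle i,-i\rangle$, $q_i=\langle i,1-i\rangle$ and $r_i=\langle i,2-i\rangle$ for $i\in\Z$. The $p_i$ and $r_i$ are even and the $q_i$ are odd. One solution is
\begin{align*}
D_1p_i&=q_{i+1}, & D_1q_i&=r_{i+1}+(-1)^i(1-i)\tau p_i, & D_1r_i&=(-1)^i\tau q_i,\\
D_2p_i&=(-1)^iq_i, & D_2q_i&=(-1)^ir_i+(i-1)\tau p_{i-1}, & D_2r_i&=0 .
\end{align*}
The matrix $D_1D_2+D_2D_1$ sends $p_i$ to $\tau p_i$, sends $q_i$ to $\tau q_i$, and sends $r_i$ to $\tau r_i+(-1)^i(i-1)\tau^2p_{i-1}$. The coefficients that are linear in $i$ carry the surplus of even basis vectors along the strip.
\end{ex}

\begin{rmk}
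\label{rmk:trace}
Up to signs, \eqref{eq:clifford} is the relation of the deformed preprojective algebra of the Kronecker quiver \cite{CBH98}, with a nilpotent parameter. For finite matrices, the even and odd diagonal blocks of $D_1D_2+D_2D_1$ have equal traces. So no finite solution of index $1$ exists.
\end{rmk}

\subsection{Convexity}

\begin{prop}
\label{prop:midpoint}
Let $f,g,\tau\in\Lambda$, with $\tau$ nilpotent. If $f^2,g^2\in\U(\Lambda)$, then $\tau fg\in\U(\Lambda)$.
\end{prop}
\begin{proof}
Choose $m\ge1$ with $\tau^{m+1}=0$. Lemma \ref{lem:strip} gives odd elements $D_1,D_2\in\Lambda\otimes_K\Band(V)$ with $D_1D_2+D_2D_1=\tau I$. We have
\[
D_1^2D_2=\tau D_1-D_1D_2D_1=D_2D_1^2,
\]
and symmetrically $D_2^2$ commutes with $D_1$. So $D_1^2$ and $D_2^2$ commute with each other and with $D\coloneqq fD_1+gD_2$. Moreover,
\[
D^2=\tau fg\,I+f^2D_1^2+g^2D_2^2 .
\]
Apply Lemma \ref{lem:absorb} with $H=D_1^2$ and a factorization of $f^2$ of index $1$. The result is an odd matrix $D'$ that commutes with $D_2^2\otimes I$ and has square $\tau fg\,I+g^2D_2^2\otimes I$. Apply the lemma again, to $D'$, with $H=D_2^2\otimes I$ and a factorization of $g^2$ of index $1$. This gives a factorization of $\tau fg$ on a product of three lattice sets of index $1$.
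\end{proof}

Let $s>0$ be rational. We denote by $\Lambda_s$ the quotient of the monoid algebra $K[x^u\mid u\in\Q_{\ge0}^n]$ by the ideal $(x_1^s,\dots,x_n^s)$. It has a basis consisting of the monomials $x^u$ with $0\le u<s\one$.

\begin{thm}
\label{thm:monomials}
For every rational $\theta>s/n$, the monomial $x^{\theta\one}$ belongs to $\U(\Lambda_s)$.
\end{thm}
\begin{proof}
Let $\Gamma=\{u\in\Q_{\ge0}^n\mid x^u\in\U(\Lambda_s)\}$. By Lemma \ref{lem:multiples}, $\Gamma$ is closed upwards in $\Q^n_{\ge0}$ and contains $s$ times each standard basis vector.

Let $u,v\in\Gamma$, and let $\delta>0$ be rational. The element $x^{\delta\one}$ is nilpotent. Proposition \ref{prop:midpoint}, applied to $f=x^{u/2}$, $g=x^{v/2}$ and $\tau=x^{\delta\one}$, shows that
\[
\tfrac12(u+v)+\delta\one\in\Gamma .
\]
Hence the closure of $\Gamma$ in $\R^n$ is closed under midpoints, and is therefore convex. In particular it contains $(s/n)\one$. Since $\theta>s/n$, some $u\in\Gamma$ satisfies $u\le\theta\one$. Thus $\theta\one\in\Gamma$.
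\end{proof}

\section{Stability constants}
\label{sec:constants}

We first show that wide rectangles can always be matched. We then build finite examples from Theorem \ref{thm:monomials}, which show that the width threshold is optimal. In Section \ref{subsec:free} we transfer the examples to free modules and hooks.

\subsection{Wide rectangles are matched}

\begin{thm}
\label{thm:upper}
Let $M$ and $N$ be $\eps$-interleaved direct sums of rectangles in $n$ parameters. There is a partial bijection between their summands with the following properties:
\begin{enumerate}
\item every rectangle of width greater than $2n\eps$ is matched;
\item matched rectangles $K(z)$ and $K(z')$ satisfy $\|z-z'\|_\infty\le(2n-1)\eps$;
\item matched cubes $K(z)$ and $K(z')$ satisfy $\|z-z'\|_\infty\le\max\{n-1,1\}\,\eps$.
\end{enumerate}
\end{thm}

The second property is Bjerkevik's estimate. The other two come from a closer look at the same argument.

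\begin{proof}
Take $E$, $z_e$ and $D$ as in Lemma \ref{lem:matrix}. Let $\alpha(e)=\sigma(z_e)$, and let $W=\{e\mid\width(z_e)>2n\eps\}$. We check the hypothesis of Lemma \ref{lem:hall}.

Suppose that $e,e'\in W$ and $(D^2-I)_{e'e}\ne0$. By \eqref{eq:I3}, the vector $u=z_e+2\eps\one-z_{e'}\in\R^{2n}$ is nonnegative. For an index $i$ as in \eqref{eq:I2},
\[
u_i+u_{n+i}=2(a_{e,i}+2\eps-b_{e',i})+(b_{e,i}-a_{e,i})+(b_{e',i}-a_{e',i})>4n\eps .
\]
Therefore $\alpha(e')=\alpha(e)+4n\eps-\sigma(u)<\alpha(e)$, as required. Lemma \ref{lem:hall} gives a partial bijection with the first property.

Let $(e,e')$ be a matched pair, ordered as in \eqref{eq:adjacent}, and let $v=z_e+\eps\one-z_{e'}$. Then $v\ge0$ and $\sigma(v)\le2n\eps$. The coordinates of $z_{e'}-z_e=\eps\one-v$ therefore lie in $[-(2n-1)\eps,\eps]$, which is the second property.

If both rectangles are cubes, the two halves of $v$ are, in some order, $w$ and $w+\kappa\one$, with $w\in\R^n_{\ge0}$ and $\kappa\ge0$. Then $2\sigma(w)+n\kappa\le2n\eps$. So every coordinate of $v$ is at most $\sigma(w)+\kappa\le\max\{n,2\}\,\eps$. This gives the third property.
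\end{proof}

\subsection{From factorizations to finite sums of cubes}

The passage from infinite to finite matrices is an argument with F\o lner sets \cite{Fol55}. It costs an arbitrarily small increase in $\eps$.

\begin{thm}
\label{thm:lower}
Let $\eps>0$, and let $s$ be a rational number with $0<s<2n\eps$. Over any field, there are $\eps$-interleaved direct sums of cubes $M$ and $N$ in $n$ parameters such that the number of cubes of side $s$ in $M$ is greater than the total number of summands of $N$.
\end{thm}
\begin{proof}
Choose a rational $\theta$ with $s/n<\theta<2\eps$, and set $\delta=\eps-\theta/2>0$. By Theorem \ref{thm:monomials}, the monomial $x^{\theta\one}\in\Lambda_s$ has a factorization on a lattice set $\Omega=Q\times\Z^d$ with $|Q_0|=|Q_1|+1$. Write it as $\sum_ux^uC_u$. Here the $C_u$ are odd banded matrices over $K$, only finitely many are nonzero, and $C_u=0$ unless $0\le u<s\one$. Choose $\nu\ge1$ such that the lattice $L=\nu^{-1}\Z^n$ contains $\frac\theta2\one$ and every $u$ with $C_u\ne0$. Comparing coefficients in the square of the factorization, we find that for every $w\in L$ with $w<s\one$,
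\begin{equation}
\label{eq:coefficients}
\sum_{u+v=w}C_vC_u=\begin{cases}I&\text{if }w=\theta\one,\\0&\text{otherwise.}\end{cases}
\end{equation}

We first introduce a grading by taking all translates. Let $\widehat E=\Omega\times L$, with parity given by $\Omega$, and write its elements as $e=(\omega_e,a_e)$. Define an odd matrix on $\widehat E$ by
\[
\widehat D_{e'e}=\bigl(C_{a_e-a_{e'}+\frac\theta2\one}\bigr)_{\omega_{e'}\omega_e}.
\]
The entry $(\widehat D^2)_{e'e}$ is the $(\omega_{e'},\omega_e)$ entry of the left-hand side of \eqref{eq:coefficients}, for $w=a_e-a_{e'}+\theta\one$. Consequently,
\begin{align}
\widehat D_{e'e}\ne0&\ \Longrightarrow\ a_{e'}\le a_e+\tfrac\theta2\one, \label{eq:hat1}\\
(\widehat D^2-I)_{e'e}\ne0&\ \Longrightarrow\ a_{e',i}+s\le a_{e,i}+\theta\ \text{ for some }i. \label{eq:hat2}
\end{align}

Next we make the index set finite. Identify $\widehat E$ with $Q\times\Z^{d+n}$, and let $|e|$ be the sup norm of the second component of $e$. The matrix $\widehat D$ is banded; let $\beta\ge1$ be a bandwidth. For a positive integer $\rho$, put
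\[
s_e=s-\frac{\delta}{\beta}\max\{0,|e|-\rho\}.
\]
Then $s_e\le s$ for all $e$, and $|s_e-s_{e'}|\le\delta$ whenever $\widehat D_{e'e}\ne0$. The set $E=\{e\mid s_e>0\}$ is finite. For $e\in E$, let $b_e=a_e+s_e\one$ and $z_e=(a_e,b_e)$. Let $D$ be the restriction of $\widehat D$ to $E\times E$.

We check the conditions of Lemma \ref{lem:matrix}. If $D_{e'e}\ne0$, then \eqref{eq:hat1} gives $a_{e'}\le a_e+\frac\theta2\one$ and $b_{e'}\le b_e+(\frac\theta2+\delta)\one$. This proves \eqref{eq:I1}.

Suppose that $(D^2-I)_{e'e}\ne0$. If also $(\widehat D^2-I)_{e'e}\ne0$, then \eqref{eq:I2} follows from \eqref{eq:hat2}, since $s_{e'}\le s$ and $\theta<2\eps$. Otherwise $(D^2)_{e'e}\ne(\widehat D^2)_{e'e}$, so there is some $t\in\widehat E\setminus E$ with $\widehat D_{e't}\widehat D_{te}\ne0$. Then $s_{e'}\le s_t+\delta\le\delta$, and $a_{e'}\le a_e+\theta\one$ by \eqref{eq:hat1}. Hence $b_{e'}\le a_e+(\theta+\delta)\one\le a_e+2\eps\one$, and \eqref{eq:I2} holds in this case too.

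Thus $M=\bigoplus_{e\in E_0}K(z_e)$ and $N=\bigoplus_{e\in E_1}K(z_e)$ are $\eps$-interleaved. The module $M$ has $(|Q_1|+1)(2\rho+1)^{d+n}$ cubes of side $s$. The module $N$ has at most $|Q_1|(2\rho+1+2\beta s/\delta)^{d+n}$ summands. The quantities $Q,d,\beta,s,\delta$ do not depend on $\rho$, so the first number exceeds the second for large $\rho$.
\end{proof}

\begin{thm}
\label{thm:cubes}
Over every field and for every $n\ge1$,
\[
\ccube_n=n\qquad\text{and}\qquad n\le\crect_n\le2n-1 .
\]
\end{thm}
\begin{proof}
The partial bijection of Theorem \ref{thm:upper} is an $n\eps$-matching for sums of cubes, and a $(2n-1)\eps$-matching for sums of rectangles. For the modules of Theorem \ref{thm:lower}, every partial bijection leaves a cube of side $s$ unmatched. So $d_B(M,N)\ge s/2$, and $s$ can be arbitrarily close to $2n\eps$.
\end{proof}

\begin{rmk}
In characteristic zero, the small cubes in the proof of Theorem \ref{thm:lower} are needed. If all widths exceed $2\eps$, then \eqref{eq:I2} forces the diagonal entries of $D^2$ to be $1$. The two diagonal blocks of $D^2$ have equal traces, so $|E_0|=|E_1|$. The examples are also very large, and we have made no attempt to minimize their size.
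\end{rmk}

\subsection{Free modules and hooks}
\label{subsec:free}

Large rectangles in $\R^n$ behave like free modules in $\R^{2n}$, as in Bjerkevik's examples \cite{Bje21}. For small rectangles there is a difference, since \eqref{eq:I2} allows $D^2\ne I$. The next proposition removes this difference by adding generators of width zero, one coordinate at a time. Each step is modeled on Kn\"orrer's construction \cite{Kno87}.

\begin{prop}
\label{prop:lift}
Suppose that $\bigoplus_{e\in E_0}K(z_e)$ and $\bigoplus_{e\in E_1}K(z_e)$ are $\eps$-interleaved sums of rectangles in $n$ parameters. There are a finite graded set $E'\supseteq E$ and points $z_e\in\R^{2n}$ of width zero, for $e\in E'\setminus E$, such that the free modules $\bigoplus_{e\in E'_0}P(z_e)$ and $\bigoplus_{e\in E'_1}P(z_e)$ in $2n$ parameters are $\eps$-interleaved.
\end{prop}
\begin{proof}
For $0\le j\le n$, define a \emph{$j$-system} to be a finite graded set $E$, points $z_e=(a_e,b_e)$ with $a_e\le b_e$, and an odd matrix $D$ satisfying \eqref{eq:I1} and satisfying \eqref{eq:I2} with $i\le j$. Lemma \ref{lem:matrix} provides an $n$-system, and in a $0$-system we have $D^2=I$. It therefore suffices to enlarge a $j$-system, with $j\ge1$, to a $(j-1)$-system by adding points of width zero.

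Write $D^2=I+H+H'$, where $H$ consists of the entries of $D^2-I$ at the positions $(e',e)$ with $b_{e',j}\le a_{e,j}+2\eps$. Then $H$ and $H'$ are even, and every nonzero entry of $H'$ satisfies the inequality in \eqref{eq:I2} for some $i<j$.

Let $\pi\colon\R^{2n}\to\R^{2n}$ replace the coordinate $b_j$ by $a_j$. This map preserves the order, commutes with translations by multiples of $\one$, and satisfies $\pi(z_e)\le z_e$. For each $e\in E$, add an element $\bar e$ of the opposite parity, located at the point
\[
z_{\bar e}=\pi(z_e)+\eps\one ,
\]
which has width zero. On $E\sqcup\bar E$ consider the odd matrix
\[
\widetilde D=\begin{pmatrix}D&-H\\I&-D\end{pmatrix}.
\]
The blocks $D$, $I$ and $-D$ satisfy \eqref{eq:I1} by the properties of $\pi$. If $H_{e'e}\ne0$, then \eqref{eq:I3} and the definition of $H$ give $z_{e'}\le\pi(z_e)+2\eps\one=z_{\bar e}+\eps\one$. So the block $-H$ satisfies \eqref{eq:I1} as well.

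Since $D$ commutes with $H+H'=D^2-I$, we have
\[
\widetilde D^2-I=\begin{pmatrix}H'&DH'-H'D\\0&H'\end{pmatrix}.
\]
The diagonal blocks satisfy \eqref{eq:I2} with $i<j$, because passing from $e$ to $\bar e$ adds $\eps$ to both $a_{e,i}$ and $b_{e,i}$ for $i\ne j$. A nonzero entry of the upper right block, at $(e',\bar e)$, involves one nonzero entry of $D$ and one of $H'$. So for some $i<j$,
\[
b_{e',i}\le a_{e,i}+3\eps=a_{\bar e,i}+2\eps .
\]
Hence $\widetilde D$ defines a $(j-1)$-system.
\end{proof}

\begin{thm}
\label{thm:free}
Over every field, $\cfree_{2n}=\crect_n$ for all $n\ge1$. In particular, $\cfree_n\ge\lfloor n/2\rfloor$.
\end{thm}
\begin{proof}
Let $M,N$ be $\eps$-interleaved sums of rectangles, and let $\eta>\cfree_{2n}\eps$. For the free modules of Proposition \ref{prop:lift}, there is a bijection $E'_0\to E'_1$ that moves points by at most $\eta$. A point that is paired with a point of width zero has width at most $2\eta$. Keeping only the pairs contained in $E$ therefore gives an $\eta$-matching between $M$ and $N$. Thus $\crect_n\le\cfree_{2n}$.

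Conversely, take two $\eps$-interleaved free modules in $2n$ parameters, and let $\eta>\crect_n\eps$. Add the same large constant to the last $n$ coordinates of all generators, so that they all have width greater than $2\eta$. By Lemma \ref{lem:matrix}, the corresponding sums of rectangles are $\eps$-interleaved, so they have an $\eta$-matching. Because the widths exceed $2\eta$, this matching is a bijection and moves points by at most $\eta$. Thus $\cfree_{2n}\le\crect_n$.

Finally, appending a zero coordinate to every generator shows that $\cfree_{n+1}\ge\cfree_n$. The last claim follows from Theorem \ref{thm:cubes}.
\end{proof}

For $a\le b$ in $\R^n$ with $a\ne b$, the \textbf{hook} $L(a,b)$ is the cokernel of the inclusion $P(b)\to P(a)$. Let $\chook_n$ be the stability constant of direct sums of hooks.

\begin{coro}
\label{coro:hooks}
Over every field, $\chook_n\ge\cfree_{2n}\ge n$.
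\end{coro}
\begin{proof}
Take two $\eps$-interleaved free modules in $2n$ parameters, with generators $z_e=(a_e,b_e)$, and let $\eta>\max\{1,\chook_n\}\,\eps$. Translate as above so that $b_{e'}>a_e+2\eta\one$ for all $e,e'$.

A morphism out of $L(a,b)$ is the same as an element of grade $a$ that vanishes at $b$. So for $0\le r\le2\eta$, the space of morphisms $L(z_e)\to L(z_{e'})[r]$ is $K$ if $z_{e'}\le z_e+r\one$, and is $0$ otherwise. Composition multiplies scalars, exactly as for the free modules $P(z_e)$. It follows that the two sums of hooks are $\eps$-interleaved, and that an $\eta$-matching between them is an $\eta$-matching between the free modules. Hence $\cfree_{2n}\le\chook_n$.
\end{proof}

\begin{rmk}
A direct sum of hooks is its own rank exact decomposition \cite{BOOS24}. The constant $(2n-1)^2$ in the stability theorem for that decomposition therefore cannot be replaced by any number smaller than $n$.
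\end{rmk}

\begin{rmk}
\label{rmk:open}
The lower bound $\crect_n\ge n$ is not always attained, since $\crect_2=3$. By Theorem \ref{thm:upper}, any example with a ratio larger than $n$ must force two matched rectangles to be far apart, and cannot consist of cubes alone. By Theorem \ref{thm:free}, the remaining question is equivalent to determining $\cfree_{2n}$. We do not know the answer for $n\ge3$.
\end{rmk}

\section{Stable ranks and multigraded Betti numbers}
\label{sec:invariants}

We now allow arbitrary finitely presented modules. The examples of Section \ref{sec:constants} give lower bounds for two of their invariants, and triangular matrices give upper bounds of the same order.

\subsection{Stable ranks of sums of rectangles}

Let $\rank(N)$ be the least number of homogeneous generators of a finitely presented module $N$. The \textbf{stable rank} of $M$ at $\eps$ is
\[
\widehat{\rank}(M)(\eps)\coloneqq\min\{\rank(N)\mid N\text{ is finitely presented and $\eps$-interleaved with }M\}.
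\]
This is the stabilization of the rank from \cite{SCL17}, taken with respect to interleavings. In one parameter such invariants count long bars \cite{CR20}, while in several parameters they are hard to compute in general \cite{GC17}. For a sum of rectangles $M$, let $\omega_M(r)$ be the number of summands of width greater than $r$.

\begin{prop}
\label{prop:stablerank}
For every sum of rectangles $M$ in $n$ parameters and every $\eps>0$,
\[
\omega_M(2n\eps)\le\widehat{\rank}(M)(\eps)\le\omega_M(2\eps).
\]
Over any field, the first inequality fails for some $M$ if $2n\eps$ is replaced by a smaller number. The second fails for some $M$ if $2\eps$ is replaced by a larger number.
\end{prop}
\begin{proof}
Deleting the summands of width at most $2\eps$ proves the second inequality. A single rectangle of width slightly greater than $2\eps$ shows that it is optimal. The optimality of the first inequality is Theorem \ref{thm:lower}.

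To prove the first inequality, write $M=\bigoplus_eK(a_e,b_e)$, with generators $m_e$ in grades $a_e$. Let $N$ be $\eps$-interleaved with $M$ and generated by $y_1,\dots,y_r$, in grades $g_1,\dots,g_r$. Suppressing transition maps, write the image of $m_e$ in $N$ as $\sum_lA_{le}y_l$ and the image of $y_l$ in $M$ as $\sum_eB_{el}m_e$. We can take $A_{le}=0$ unless $g_l\le a_e+\eps\one$, and $B_{el}=0$ unless $a_e\le g_l+\eps\one$.

The interleaving equation says that $\sum_{e'}(BA-I)_{e'e}\,m_{e'}=0$ in grade $a_e+2\eps\one$. So if $(BA-I)_{e'e}\ne0$, then $a_{e'}\le a_e+2\eps\one$, and $b_{e',i}\le a_{e,i}+2\eps$ for some $i$. If the summand $e'$ has width greater than $2n\eps$, then $a_{e',i}<a_{e,i}+2\eps-2n\eps$, and hence $\sigma(a_{e'})<\sigma(a_e)$. The principal submatrix of $BA$ indexed by these summands is therefore unitriangular, and $r\ge\omega_M(2n\eps)$.
\end{proof}

\subsection{Stability of Betti numbers}

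A finitely presented module $M$ in $n$ parameters has a minimal free resolution of length at most $n$, whose terms have finite rank. Let $\beta_+(M)$ and $\beta_-(M)$ be the multisets of grades of its generators in even and odd homological degrees. Following \cite{OS24}, let $\widehat{d_B}(M,N)$ be the infimum of the numbers $\eta$ for which there is a bijection
\[
\beta_+(M)\sqcup\beta_-(N)\longrightarrow\beta_+(N)\sqcup\beta_-(M)
\]
that moves points by at most $\eta$ in the sup norm. Let $\cbetti_n$ be the least constant $c$ such that $\widehat{d_B}(M,N)\le c\,\eps$ for all $\eps>0$ and all $\eps$-interleaved finitely presented modules $M,N$.

Oudot and Scoccola showed that an interleaving of modules induces an interleaving of two free modules assembled from the shifted terms of their resolutions. We need such an interleaving with control on the homological degrees of its entries. We obtain it by the method of higher homotopies \cite{Sha69,Eis80}. As in Lemma \ref{lem:matrix}, we describe morphisms between free modules by scalar matrices, so that transition morphisms are identity matrices.

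\begin{lem}
\label{lem:homotopies}
Let $F$ and $G$ be the minimal free resolutions of $\eps$-interleaved finitely presented modules $M$ and $N$, and let $C=F\oplus G$. There are morphisms $\phi_k\colon C\to C[k\eps]$, for $k\ge0$, such that:
\begin{enumerate}
\item $\phi_k$ raises the homological degree by $k-1$;
\item $\phi_k$ preserves the summands $F,G$ if $k$ is even, and exchanges them if $k$ is odd;
\item $\sum_{i+j=k}\phi_i\phi_j$ equals $I$ for $k=2$, and equals $0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi_0$ be the differential on $F$ and minus the differential on $G$. With this differential, $C$ is a free resolution of $M\oplus N$. Lift the interleaving morphisms to chain maps $F\to G[\eps]$ and $G\to F[\eps]$, and let $\phi_1$ be their sum. Then $\phi_0^2=0$ and $\phi_0\phi_1+\phi_1\phi_0=0$.

Let $k\ge2$, and suppose that $\phi_0,\dots,\phi_{k-1}$ have been constructed. Put $\Phi=\sum_{i<k}\lambda^i\phi_i$, where $\lambda$ is an indeterminate. By the relations already established,
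\[
\Phi^2-\lambda^2I\equiv\lambda^kR_k\pmod{\lambda^{k+1}},
\]
where $R_2=\phi_1^2-I$ and $R_k=\sum_{0<i<k}\phi_i\phi_{k-i}$ for $k>2$. The left-hand side commutes with $\Phi$, so $R_k$ commutes with $\phi_0$. Thus $R_k\colon C\to C[k\eps]$ is a chain map that raises the degree by $k-2$.

For $k=2$, this map induces zero on $M\oplus N$, by the interleaving equations. For $k>2$, it lands in positive degrees, where $C[k\eps]$ is exact. Since $C$ consists of projective modules, $R_k$ is null-homotopic in both cases. So there is a morphism $\phi_k$, raising the degree by $k-1$, with $\phi_0\phi_k+\phi_k\phi_0=-R_k$. The map $R_k$ preserves or exchanges $F$ and $G$ according to the parity of $k$. Choosing the homotopy on each summand separately gives the second property.
\end{proof}

\begin{thm}
\label{thm:betti}
Over every field and for every $n\ge1$,
\[
\lfloor n/2\rfloor\le\cbetti_n\le n+1 .
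\]
\end{thm}
\begin{proof}
For free modules, $\widehat{d_B}=d_B$. So the lower bound follows from Theorem \ref{thm:free}.

For the upper bound, let $M,N$ be $\eps$-interleaved, and take $C$ and $\phi_k$ from Lemma \ref{lem:homotopies}. Let $E$ be the set of generators of $C$. Denote the grade of $e\in E$ by $\gr(e)$ and its homological degree by $h(e)$. Give $e$ the parity of $h(e)$ if it belongs to $F$, and the opposite parity if it belongs to $G$. The grades of $E_0$ then form $\beta_+(M)\sqcup\beta_-(N)$, and those of $E_1$ form $\beta_+(N)\sqcup\beta_-(M)$.

Since $0\le h\le n$, we have $\phi_k=0$ for $k>n+1$. By Lemma \ref{lem:homotopies}, the matrix $D=\sum_k\phi_k$ is odd and satisfies $D^2=I$. Apply Lemma \ref{lem:hall} with $W=E$ and
\[
\alpha(e)=\sigma(\gr(e))-n\eps\,h(e).
\]
This gives a bijection between $E_0$ and $E_1$.

Let $(e,e')$ be a matched pair, ordered as in \eqref{eq:adjacent}. The nonzero entry $D_{e'e}$ belongs to $\phi_k$, where $k=h(e')-h(e)+1$ and $0\le k\le n+1$. So the vector $u=\gr(e)+k\eps\one-\gr(e')$ is nonnegative. Moreover,
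\[
0\le\alpha(e')-\alpha(e)=nk\eps-\sigma(u)-n(k-1)\eps=n\eps-\sigma(u).
\]
Hence $0\le u\le n\eps\one$, and all coordinates of $\gr(e')-\gr(e)=k\eps\one-u$ lie in $[-n\eps,(n+1)\eps]$. This proves $\widehat{d_B}(M,N)\le(n+1)\eps$.
\end{proof}

\end{document}
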